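# Schmidt number criterion via two-copy coincidences of general symmetric informationally complete measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Sun, Fei and Wang bounded the Schmidt number by the trace norm of the correlation matrix of general symmetric informationally complete (GSIC) measurements. We derive a criterion for the same data whose bound is an eigenvalue of a two-copy coincidence operator. For a typical state of rank $s$ on $\mathbb C^d\otimes\mathbb C^d$ it certifies a Schmidt number of order $\min\{d,d^2/s\}$, even under a fixed fraction of arbitrary noise. We prove that the trace norm method, with any local measurements, certifies only $O(d/\sqrt s)$. The same limit holds for the covariance matrix, realignment, fidelity and negativity criteria. For every prime $d\ge5$ we give an explicit state for which our criterion certifies $(d+1)/2$, while the GSIC trace norm criterion certifies at most $\lceil\sqrt d\rceil$. Our criterion belongs to a family of tests that is necessary and sufficient.

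## I. Introduction

The Schmidt number [1] is the smallest local dimension that a source of entanglement needs in order to prepare a given state. Lower bounds on it are the standard evidence of high-dimensional entanglement.

The earliest bounds use the fidelity with a maximally entangled state and the $r$-reduction map [1]. Later ones use norms of the realigned state [2], covariance matrices [3] and operator Schmidt coefficients [4,5]. Tavakoli and Morelli [6] used the trace norm of the correlation matrix of SIC measurements or mutually unbiased bases. Wang, Sun, Fei and Wang [7] extended this to GSIC measurements. The argument has since been carried over to $(N,M)$-POVMs [8] and to conical 2-designs [9,10]. Complete hierarchies are also available [11–15], but their cost grows quickly with the level. Those of [12,13] need a number of copies that grows with the Schmidt number being tested.

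In this paper we show that the criteria of [1–10], and the first level of [11], share a square-root limitation on typical states, and we overcome it. Our test is one eigenvalue computation on two copies, whatever the Schmidt number. For typical states of rank $d\le s\le d^2$, the value it certifies is, up to constants, at least the square of what those criteria certify.

The two-copy operator we use was introduced by Giovannetti, Lloyd and Ruskai [16] to bound the output purity of channels. Two-copy purity bounds on entanglement appear in [12], and a similar fourth-moment argument excludes sparse vectors from random subspaces [17]. Our contributions are the noise-tolerant Schmidt number criterion (Theorem 1), the limitation of the earlier criteria (Proposition 1), and the quadratic separations (Example 2 and Theorem 3).

## II. GSIC coincidence criterion

Let $\dim\mathcal H_A=d_1$ and $\dim\mathcal H_B=d_2$. A state has ${\rm SN}(\rho)\le r$ if it is a mixture of pure states of Schmidt rank at most $r$. We write $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_{\rm tr}$ for the operator, Hilbert–Schmidt and trace norms. For $\sigma\ge0$, $\|\sigma\|_{(r)}$ is the sum of its $r$ largest eigenvalues.

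A GSIC-POVM [18] in dimension $d$ is a POVM $\{P_\alpha\}_{\alpha=1}^{d^2}$ with ${\rm tr}P_\alpha^2=a\in(d^{-3},d^{-2}]$ and ${\rm tr}(P_\alpha P_\beta)=\frac{1-ad}{d(d^2-1)}$ for $\alpha\neq\beta$. By Lemma 1 of [7], its index of coincidence is
$$
I(\sigma)=\sum_\alpha|{\rm tr}(P_\alpha\sigma)|^2=c\,\|\sigma\|_2^2+c'|{\rm tr}\,\sigma|^2,\qquad c=\frac{ad^3-1}{d(d^2-1)},\quad c'=\frac1{d^2}-\frac cd .
$$
Equivalently, with $F$ the swap operator,
$$
\sum_\alpha\Big(P_\alpha-\frac{\mathbb I}{d^2}\Big)\otimes\Big(P_\alpha-\frac{\mathbb I}{d^2}\Big)=c\Big(F-\frac{\mathbb I}{d}\Big).\tag{1}
$$
Take GSIC-POVMs on $A$ and $B$ with constants $c_1,c_1'$ and $c_2,c_2'$, and let $\mathcal P_{\alpha\beta}={\rm tr}(\rho\,P^A_\alpha\otimes P^B_\beta)$. Theorem 1 of [7] states that ${\rm SN}(\rho)\le r$ implies
$$
\|\mathcal P\|_{\rm tr}\le\sqrt{(c_1+c_1')(c_2+c_2')}+(r-1)\sqrt{c_1c_2}.\tag{2}
$$

Now let $W\ge0$ act on $\mathcal H_{AB}$. By informational completeness, $W=\sum w_{\alpha\beta}P^A_\alpha\otimes P^B_\beta$ with real $w_{\alpha\beta}$. Hence ${\rm tr}(\rho W)=\sum w_{\alpha\beta}\mathcal P_{\alpha\beta}$ is a function of the same data. Put
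$$
T_\alpha=\sqrt W\,\big[(P^A_\alpha-\mathbb I/d_1^2)\otimes\mathbb I\big]\sqrt W ,
$$
and define two operators on $\mathcal H_{AB}^{\otimes2}$:
$$
\mathcal K(W)=\frac1{c_1}\sum_\alpha T_\alpha\otimes T_\alpha,\qquad \Omega(W)=\mathcal K(W)+\frac{W\otimes W}{d_1}.
$$
By (1), $\Omega(W)=(\sqrt W\otimes\sqrt W)F_A(\sqrt W\otimes\sqrt W)$, where $F_A$ swaps the two copies of $A$. So neither operator depends on the choice of GSIC-POVM. Let $\kappa(W)$ be the largest eigenvalue of $\mathcal K(W)$ on the symmetric subspace, and let $\eta(W)=\|\Omega(W)\|_\infty$.

For a unit vector $x\in\mathcal H_{AB}$ set $\sigma_x={\rm tr}_B(\sqrt W|x\rangle\langle x|\sqrt W)$. Let $h_r(W)$ be the maximum of ${\rm tr}(\rho W)$ over states with ${\rm SN}(\rho)\le r$, where $1\le r\le d_1$. This is the $S(r)$-norm of [19], and we use it in the following form.

**Lemma 1.** $h_r(W)=\max_x\|\sigma_x\|_{(r)}$.

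**Proof.** By convexity, $h_r(W)=\max_{\psi,x}|\langle\psi|\sqrt W|x\rangle|^2$, where $\psi$ is a unit vector of Schmidt rank at most $r$. The rank condition means that $(\Pi\otimes\mathbb I)\psi=\psi$ for some projector $\Pi$ of rank $r$. For fixed $\Pi$ and $x$, the maximum over $\psi$ is $\|(\Pi\otimes\mathbb I)\sqrt Wx\|^2={\rm tr}(\Pi\sigma_x)$. Maximizing over $\Pi$ gives $\|\sigma_x\|_{(r)}$. $\square$

**Theorem 1** (coincidence criterion). If ${\rm SN}(\rho)\le r\le d_1$, then every $W\ge0$ satisfies
$$
\Big(\sum_{\alpha,\beta}w_{\alpha\beta}\mathcal P_{\alpha\beta}\Big)^2\le r\,\eta(W),\tag{3}
$$
$$
\sum_{\alpha,\beta}w_{\alpha\beta}\mathcal P_{\alpha\beta}\le\frac r{d_1}\|W\|_\infty+\sqrt{\frac{r(d_1-r)}{d_1}\,\kappa(W)}.\tag{4}
$$
In particular, every state obeys ${\rm SN}(\rho)\ge({\rm tr}\rho^2)^2/\eta(\rho)$.

**Proof.** Let $\Pi$ be a projector of rank $r$. The Cauchy–Schwarz inequality gives
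$$
[{\rm tr}(\Pi\sigma_x)]^2\le r\,{\rm tr}\,\sigma_x^2=r\,\langle x\otimes x|\Omega(W)|x\otimes x\rangle\le r\,\eta(W).
$$
With Lemma 1 this proves (3).

For (4) we center both factors, as in [20]. The traceless part $\sigma_x^0$ of $\sigma_x$ satisfies $\|\sigma^0_x\|_2^2=\langle x\otimes x|\mathcal K(W)|x\otimes x\rangle\le\kappa(W)$. Moreover,
$$
{\rm tr}(\Pi\sigma_x)=\frac r{d_1}{\rm tr}\,\sigma_x+{\rm tr}\Big[\Big(\Pi-\frac r{d_1}\mathbb I\Big)\sigma_x^0\Big].
$$
Now use ${\rm tr}\,\sigma_x\le\|W\|_\infty$ and $\|\Pi-r\mathbb I/d_1\|_2^2=r(d_1-r)/d_1$. The last claim is (3) with $W=\rho$. $\square$

**Remark 1.** Write $W=\sum_{i=1}^s|A_i\rangle\langle A_i|$, where $|A\rangle=\sum_{x,y}A_{xy}|xy\rangle$. By polar decomposition, $\Omega(W)$ has the same nonzero eigenvalues as the $s^2\times s^2$ matrix
$$
L_{ik,jl}={\rm tr}(A_i^\dagger A_lA_k^\dagger A_j).\tag{5}
$$
The cost of the test is therefore polynomial in the dimensions and independent of $r$. Also $\eta(W^{\otimes n})=\eta(W)^n$, so ${\rm SN}(\rho^{\otimes n})\ge[{\rm tr}(\rho W)^2/\eta(W)]^n$.

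**Remark 2.** Suppose a fraction $1-v>0$ of a state is separable. Then the convex roof of its linear entropy is below $v$. A bound on that quantity, such as the two-copy bound of [12], cannot certify more than $\lceil1/(1-v)\rceil$. In Theorem 1 only the purity of the vectors $\sqrt Wx$ is estimated, and noise enters through ${\rm tr}(\rho W)$ alone.

The argument extends to $n$ copies. Call a permutation-invariant Hermitian operator $Z$ on $\mathcal H_A^{\otimes n}$ an *$r$-majorant* if ${\rm tr}(Z\sigma^{\otimes n})\ge\|\sigma\|_{(r)}^n$ for all $\sigma\ge0$. Let $\mu(W,Z)$ be the largest eigenvalue of $\sqrt W^{\otimes n}(Z\otimes\mathbb I)\sqrt W^{\otimes n}$ on the symmetric subspace of $\mathcal H_{AB}^{\otimes n}$. The choice $n=2$, $Z=rF$ gives (3). The next proof is a standard spectrum estimation argument [21], close in spirit to [14,15].

**Theorem 2.** ${\rm SN}(\rho)\le r$ if and only if ${\rm tr}(\rho W)^n\le\mu(W,Z)$ for all $n$, all $W\ge0$ and all $r$-majorants $Z$.

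**Proof.** Necessity follows from Lemma 1 by evaluating on $x^{\otimes n}$.

For sufficiency, let $Q_n$ project onto the Schur–Weyl components of $\mathcal H_A^{\otimes n}$ whose Young diagram $\lambda$ has at most $r$ rows. Let $\sigma\ge0$ have eigenvalues $y_1\ge y_2\ge\cdots$. Summing over these diagrams,
$$
{\rm tr}(Q_n\sigma^{\otimes n})=\sum_\lambda f^\lambda s_\lambda(y),\qquad \|\sigma\|_{(r)}^n=\sum_\lambda f^\lambda s_\lambda(y_1,\dots,y_r).
$$
Here $s_\lambda$ is the Schur polynomial and $f^\lambda$ counts standard tableaux. The largest monomial of $s_\lambda(y)$ is $y_1^{\lambda_1}\cdots y_r^{\lambda_r}$, and $s_\lambda(1,\dots,1)\le(n+1)^{d_1^2}$. Hence
$$
\|\sigma\|_{(r)}^n\le{\rm tr}(Q_n\sigma^{\otimes n})\le(n+1)^{d_1^2}\|\sigma\|_{(r)}^n ,
$$
so $Q_n$ is an $r$-majorant.

The projector onto the symmetric subspace is its dimension times the Haar average of $|x\rangle\langle x|^{\otimes n}$, and this dimension is at most $(n+1)^{d_1d_2}$. Bounding the largest eigenvalue by the trace and using Lemma 1, we get
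$$
\mu(W,Q_n)\le(n+1)^{d_1d_2+d_1^2}\,h_r(W)^n .
$$
If ${\rm SN}(\rho)>r$, then some Hermitian $W$ separates $\rho$ from the states of Schmidt number at most $r$. Adding a multiple of $\mathbb I$ makes $W\ge0$, and ${\rm tr}(\rho W)>h_r(W)$. The inequality then fails for large $n$. $\square$

**Remark 3.** Every state detected by (2) is thus detected at some finite order. We do not claim that order two alone implies (2) for every state. Both are conditions on the same matrix $\mathcal P$, so checking them together is never weaker than (2).

## III. Examples

From now on $d_1=d_2=d\ge2$. We first determine how far the earlier criteria can go.

Let $R(X)_{\mu\nu}={\rm tr}(X\,G_\mu\otimes G_\nu)$, where $\{G_\mu\}$ is an orthonormal Hermitian basis with $G_0=\mathbb I/\sqrt d$. This matrix has the singular values of the realignment of $X$. Put $\Delta=\rho-\mathbb I/d^2$, $\delta_A=\rho_A-\mathbb I/d$ and $\delta_B=\rho_B-\mathbb I/d$. Call $\rho$ *$\varepsilon$-flat* if
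$$
\|R(\Delta)\|_\infty\le\frac{\varepsilon}{d^2},\qquad\|\Delta^{T_B}\|_\infty\le\frac{\varepsilon}{d^2},\qquad\|\delta_A\|_\infty,\|\delta_B\|_\infty\le\frac1{4d}.
$$

Let $\{P^A_\alpha\}$ and $\{P^B_\beta\}$ now be *arbitrary* finite families of Hermitian operators, with indices of coincidence $I_A,I_B$ and correlation matrix $\mathcal P(\rho)$. The triangle inequality argument of [6,7] shows that ${\rm SN}(\rho)\le r$ implies
$$
\|\mathcal P(\rho)\|_{\rm tr}\le b_r:=\max\sum_{i,j=1}^r\lambda_i\lambda_j\sqrt{I_A(|e_i\rangle\langle e_j|)\,I_B(|f_i\rangle\langle f_j|)}.\tag{6}
$$
The maximum is over orthonormal systems $\{e_i\},\{f_i\}$ and $\lambda_i\ge0$ with $\sum\lambda_i^2=1$. The criteria of [6–10], including (2), are instances of (6).

**Proposition 1.** Let $\rho$ be $\varepsilon$-flat, and let $r$ be an integer with $8\varepsilon+1\le r\le d/2$. Then $\rho$ passes each of the following tests for ${\rm SN}\le r$.

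1. Inequality (6), for all families of local operators.
2. The covariance matrix inequality [3]
$$\|R(\rho-\rho_A\otimes\rho_B)\|_{\rm tr}\le r-1+\sqrt{(1-{\rm tr}\rho_A^2)(1-{\rm tr}\rho_B^2)}.$$
3. Every valid upper bound on a unitarily invariant norm of $R(\rho)$. This covers the criteria of [2,4,5].
4. The $r$-reduction criterion and all pure-state fidelity witnesses.
5. The negativity bound $\|\rho^{T_B}\|_{\rm tr}\le r$ and the first level of the hierarchy of [11].

Consequently, for any $\varepsilon$, none of these tests certifies more than $16\varepsilon+4$ for an $\varepsilon$-flat state.

**Proof.** Write $\Delta=\delta_A\otimes\mathbb I/d+\mathbb I/d\otimes\delta_B+\Delta_0$. The nonzero block of $R(\Delta_0)$ is a submatrix of $R(\Delta)$, so $\|R(\Delta_0)\|_\infty\le\varepsilon/d^2$. Let $\Phi_r$ be a maximally entangled state of Schmidt rank $r$.

*Test 1.* Let $u_A^2$ be the sum of $\|\cdot\|_2^2$ over the traceless parts of the $P^A_\alpha$, and define $u_B$ likewise. Put $b=\sqrt{I_A(\mathbb I/d)I_B(\mathbb I/d)}$.

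Take a Haar-random orthonormal pair $e,e'$ and a traceless $P$. Then $\mathbb E|\langle e'|P|e\rangle|^2=\|P\|_2^2/(d^2-1)$. Conditioning on $e$ gives
$$
\mathbb E|\langle e'|P|e\rangle|^4\le\frac{2\,\mathbb E\|Pe\|^4}{d(d-1)}\le\frac{4\|P\|_2^4}{d^2(d^2-1)}\le4\big(\mathbb E|\langle e'|P|e\rangle|^2\big)^2 .
$$
By Minkowski's inequality, $J=I_A(|e\rangle\langle e'|)$ satisfies $\mathbb EJ^2\le4(\mathbb EJ)^2$. Hölder's inequality then gives
$$\mathbb E\sqrt J\ge\tfrac12\sqrt{\mathbb EJ}=\frac{u_A}{2\sqrt{d^2-1}}.$$
Since $\sqrt{I_A}$ is a seminorm, we also have $\mathbb E\sqrt{I_A(|e\rangle\langle e|)}\ge\sqrt{I_A(\mathbb I/d)}$. Choosing $\lambda_i=r^{-1/2}$ and independent Haar-random systems in (6) yields
$$
b_r\ge b+\frac{(r-1)u_Au_B}{4d^2}.
$$

Next, $\rho=\frac12\rho_1+\frac12(\mathbb I/d^2+2\Delta_0)$, where
$$
\rho_1=\tfrac12(\mathbb I/d+4\delta_A)\otimes\mathbb I/d+\tfrac12\,\mathbb I/d\otimes(\mathbb I/d+4\delta_B).
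$$
The state $\rho_1$ is separable, so $\|\mathcal P(\rho_1)\|_{\rm tr}\le b_r$. Expanding in the basis $\{G_\mu\}$ and using $\|XYZ\|_{\rm tr}\le\|X\|_2\|Y\|_\infty\|Z\|_2$, we find
$$
\|\mathcal P(\mathbb I/d^2+2\Delta_0)\|_{\rm tr}\le b+\frac{2\varepsilon u_Au_B}{d^2}\le b_r .
$$
Convexity of the norm gives (6).

*Test 2.* We have $\rho-\rho_A\otimes\rho_B=\Delta_0-\delta_A\otimes\delta_B$, so the left side is at most $\varepsilon+1/(16d)$. The right side is at least $r-17/(16d)$, which is larger.

*Test 3.* The sum of the $k$ largest singular values of $R(\rho)$ is at most $1/d+k\varepsilon/d^2$. For $k\le d^2$ this is at most $\min\{k/r,r\}$, which is the same sum for $R(\Phi_r)$. Apply Ky Fan's dominance theorem.

*Test 4.* Partial transposition increases the operator norm by at most a factor $d$. Hence $\|\rho\|_\infty\le(\varepsilon+1/d)/d\le3r/(4d)$. This gives $\rho\le r\rho_A\otimes\mathbb I$ and $\rho\le r\,\mathbb I\otimes\rho_B$. It also gives $\langle\phi|\rho|\phi\rangle\le r/d\le h_r(|\phi\rangle\langle\phi|)$ for every unit vector $\phi$.

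*Test 5.* First, $\|\rho^{T_B}\|_{\rm tr}\le1+\varepsilon\le r$. The first level of [11] asks for an operator $\omega\ge0$ on $AA'B'B$, with $A',B'$ of dimension $r$. It must have trace $r$, have positive partial transpose across $AA'|B'B$, and satisfy $r\langle\Phi_r|\omega|\Phi_r\rangle_{A'B'}=\rho$. Take
$$
\omega=\tfrac1r\big[\Phi_r\otimes\rho+(\mathbb I-\Phi_r)\otimes\mathbb I/d^2\big].
$$
Its partial transpose is $\frac1r[\mathbb I/d^2+(F/r)\otimes\Delta^{T_B}]\ge0$, and the other conditions are immediate.

For the last claim take $r=\lceil8\varepsilon\rceil+1$. Either $r\le d/2$ and the tests are passed, or $d<2r\le16\varepsilon+4$. $\square$

**Example 1** (isotropic and Werner states). For $W=\Phi_d$ we have $\kappa(W)=0$. Then (4) is the fidelity bound $r/d$, which is exact for isotropic states [1].

Consider next the Werner state $\rho_f$ with ${\rm tr}(\rho_fF)=f$. Inequality (2) detects its entanglement for $f<2/d-1$ [7]. Let $W$ be the antisymmetric projector, so that ${\rm tr}(\rho_fW)=(1-f)/2$.

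On the range of $W\otimes W$, the compression of $F_A$ equals $(\Sigma+2)/4$, where $\Sigma$ is the sum of the six transpositions of the four systems. The symmetric part of this range carries the Young diagrams $(2,2)$ and $(1^4)$, on which $\Sigma$ equals $0$ and $-6$. Thus $\kappa(W)=1/2-1/d$, and (4) detects entanglement for
$$
f<\frac{d-2-\sqrt{2(d-1)(d-2)}}{d}.
$$
This equals the threshold of [7] for $d=2,3$ and is strictly better for all $d\ge4$. As $d\to\infty$ it tends to $1-\sqrt2$ rather than $-1$.

**Example 2** (an explicit quadratic gap). Let $d\ge5$ be prime and $\zeta=e^{2\pi i/d}$. For $k\in\mathbb Z_d$ define the Weyl operator $U_k|x\rangle=\zeta^{k^2x}|x+k\rangle$ and put $A_k=U_k/\sqrt d$. The vectors $|A_k\rangle$ are orthonormal. Let
$$
W=\sum_k|A_k\rangle\langle A_k|,\qquad\rho=W/d .
$$

The entry (5) vanishes unless $j+l=i+k$ and $j^2+l^2=i^2+k^2$ modulo $d$. These equations force $\{j,l\}=\{i,k\}$, which is the classical Sidon property of the parabola. In that case the entry is $1/d$. So $L$ is a direct sum of blocks $\frac1d(1)$ and $\frac1d\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, and $\eta(W)=2/d$. Since $d$ is odd, (3) gives
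$$
{\rm SN}(\rho)\ge\frac{d+1}2 .
$$
For any state $\xi$ and $v\in[0,1]$, it also gives ${\rm SN}(v\rho+(1-v)\xi)\ge v^2d/2$.

We compare this with (2). The singular values of $R(\rho)$ are $1/d$ times those of the map $X\mapsto\frac1d\sum_kU_k^\dagger XU_k$. This map is diagonal in the Weyl basis, with eigenvalues $\frac1d\sum_k\zeta^{pk^2+qk}$ for $p,q\in\mathbb Z_d$. By the Gauss sum formula, $R(\Delta)$ has exactly $d^2-d$ nonzero singular values, all equal to $d^{-3/2}$. The marginals of $\rho$ are maximally mixed, so (1) gives
$$
\|\mathcal P\|_{\rm tr}=\frac1{d^2}+\sqrt{c_1c_2}\,\frac{d-1}{\sqrt d}.
$$
By the Cauchy–Schwarz inequality, the right side of (2) is at least $d^{-2}+\sqrt{c_1c_2}\,(r-1/d)$. Hence (2) holds for all GSIC parameters once $r\ge(d-1)/\sqrt d+1/d$, and in particular once $r\ge\sqrt d$.

| $d$ | 5 | 7 | 11 | 101 |
|---|---|---|---|---|
| Best value from (2) | 2 | 3 | 4 | 10 |
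| Value from Theorem 1 | 3 | 4 | 6 | 51 |

To apply Proposition 1, note that $\rho^{T_B}=d^{-2}\sum_k(U_k\otimes U_k^\dagger)F$. The operator $\sum_kU_k\otimes U_k^\dagger$ preserves $x+y$ on the basis $|x,y\rangle$. In each block it sends $z=x-y$ to $z'=z+2k$ with phase $\zeta^{k^2(z+k)}$, and modulo $d$,
$$
k^2(z+k)=\frac{z^3+z'^3}{6}-\frac{(z+z')^3}{24}.
$$
Up to diagonal unitaries, each block is therefore a cyclic Hankel matrix. Its singular values are $|\sum_t\zeta^{-t^3/24+qt}|$, and Weil's bound for cubic exponential sums [22] shows that they are at most $2\sqrt d$. So $\rho$ is $(2\sqrt d+1)$-flat, and every test in Proposition 1 certifies only $O(\sqrt d)$.

**Example 3** (typical states). Let $A_1,\dots,A_s$ be independent $d\times d$ matrices with independent standard complex Gaussian entries. Put $W=\sum_i|A_i\rangle\langle A_i|$ and $\rho=W/{\rm tr}W$. This is the random induced state of rank $s\le d^2$.

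Below, $C$ denotes absolute constants that may change from line to line, and $\#\pi$ is the number of cycles of a permutation $\pi$. We use two standard facts.

- **(G)** The singular values of a $p\times q$ standard complex Gaussian matrix with $p\le q$ lie within $C(\sqrt p+t)$ of $\sqrt q$, with probability at least $1-2e^{-t^2}$ [23].
- **(W)** The expectation of a product of Wick-ordered Gaussian monomials is the sum over pairings in which no pair lies inside one monomial [24].

**Lemma 2.** Let $n\le4N$, and let $\alpha,\beta\in S_n$ be such that $\beta\alpha^{-1}$ has two cycles. Then
$$
\sum_{\pi\in S_n}N^{\#(\alpha\pi)+\#(\beta\pi)}\le N^2(CN)^n .
$$

**Proof.** Let $n_1,n_2$ be the two cycle lengths, and let $X$ be an $N\times N$ standard complex Gaussian matrix. Substitute $\pi\to\alpha^{-1}\pi$. By Wick's formula the sum equals $\mathbb E[{\rm tr}(XX^\dagger)^{n_1}\,{\rm tr}(XX^\dagger)^{n_2}]$, which is at most $N^2\,\mathbb E\|X\|_\infty^{2n}$. Integrating the tail in (G) gives the claim. $\square$

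**Theorem 3.** There are absolute constants $c_0,C_0>0$ with the following property. For $C_0\le s\le d^2$, with probability at least $1-C_0e^{-d}$, both statements below hold for all $v\in(0,1]$.

(a) For every state $\xi$, inequality (3) with $W=\rho$ certifies
$$
{\rm SN}\big(v\rho+(1-v)\xi\big)\ge c_0v^2\min\{d,\;d^2/s\}.
$$

(b) The state $v\rho+(1-v)\mathbb I/d^2$ is $(C_0vd/\sqrt s)$-flat. Hence the tests of Proposition 1 certify at most $16C_0vd/\sqrt s+4$ for it.

**Proof.** Let $\Gamma_{ij}={\rm tr}(A_i^\dagger A_j)$. Apply (G) with $t=\sqrt d$ to the Gaussian entries arranged as $1\times sd^2$, $s\times d^2$ and $d\times ds$ matrices. If $C_0$ is large, then outside an event of probability $Ce^{-d}$,
$$
{\rm tr}W\ge sd^2/2,\qquad\|\Gamma\|_\infty\le Cd^2,\qquad\|\delta_A\|_\infty,\|\delta_B\|_\infty\le\frac1{4d}.\tag{7}
$$

*Proof of (a).* We show that, with the required probability,
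$$
\eta(W)=\|L\|_\infty\le Cd^2\max\{d,s\}.\tag{8}
$$
For $s<d$, the matrix $L$ is a principal submatrix of the one for $s=d$. So we may assume $d\le s\le d^2$.

Let $L_0$ be the matrix of Wick-ordered entries of (5). Each entry has four single contractions and two double contractions. Collecting them gives
$$
L=L_0+d\,(\Gamma\otimes\mathbb I+\mathbb I\otimes\Gamma-d^2\mathbb I)(\mathbb I+S),
$$
where $S$ is the swap on $\mathbb C^s\otimes\mathbb C^s$. The second term is Hermitian, and by (7) its norm is at most $Cd^3$.

Take $m=2s$ and expand ${\rm tr}L_0^m$. In the $t$-th factor label $A_i^\dagger,A_k^\dagger$ by $(t,1),(t,2)$, and label $A_j,A_l$ in the same way. Let $\tau$ exchange $(t,1)$ and $(t,2)$, and let $\gamma$ send $t$ to $t+1$ modulo $m$. The undaggered matrix with label $u$ shares

- its $B$ index with the daggered matrix $u$,
- its $A$ index with the daggered matrix $\tau(u)$,
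- its index in $\{1,\dots,s\}$ with the daggered matrix $\gamma(u)$.

By (W),
$$
\mathbb E\,{\rm tr}L_0^m=\sum_\pi d^{\#\pi+\#(\tau\pi)}s^{\#(\gamma\pi)},
$$
where $\pi\in S_{2m}$ ranges over the permutations for which neither $\pi$ nor $\tau\pi$ has a fixed point. For these, $\#\pi+\#(\tau\pi)\le2m$. Since $d/\sqrt s\ge1$,
$$
d^{\#\pi+\#(\tau\pi)}\le\Big(\frac{d^2}s\Big)^ms^{(\#\pi+\#(\tau\pi))/2}\le\Big(\frac{d^2}s\Big)^m\,\frac{s^{\#\pi}+s^{\#(\tau\pi)}}2 .
$$
Because $m$ is even, both $\gamma$ and $\gamma\tau$ have two cycles. Extend the sum to all of $S_{2m}$ and apply Lemma 2 with $N=s$ and $n=2m$. This gives
$$
\mathbb E\,{\rm tr}L_0^m\le(d^2/s)^m\,s^2(Cs)^{2m}=s^2(C^2d^2s)^m .
$$
By Markov's inequality, $\|L_0\|_\infty\le Cd^2s$ with probability at least $1-e^{-2s}$. This proves (8).

Finally, ${\rm tr}(\rho W)={\rm tr}W^2/{\rm tr}W\ge{\rm tr}W/s\ge d^2/2$. The noisy state therefore has expectation at least $vd^2/2$ on $W$. Inequalities (3) and (8) give (a), since (3) is unchanged by rescaling $W$.

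*Proof of (b).* We use the moment method, as in [25,26]. The operator $W_0=W-s\mathbb I$ is Wick ordered. Take $m=2d$. By (W), both $\mathbb E\,{\rm tr}(W_0^{T_B})^m$ and $\mathbb E\,{\rm tr}\,[R(W_0)R(W_0)^\dagger]^{m/2}$ have the form
$$
\sum_\pi s^{\#\pi}d^{\#(\alpha\pi)+\#(\beta\pi)},
$$
where $\pi\in S_m$ has no fixed point. For the partial transpose, $\alpha$ is an $m$-cycle and $\beta=\alpha^{-1}$. For the realignment, $\alpha=(12)(34)\cdots(m-1\;m)$ and $\beta=(23)(45)\cdots(m\,1)$.

In both cases $\beta\alpha^{-1}$ has two cycles and $\#\pi\le m/2$. By Lemma 2 the sum is at most $s^{m/2}d^2(Cd)^m$. Hence, with probability at least $1-2e^{-2d}$,
$$
\|W_0^{T_B}\|_\infty,\ \|R(W_0)\|_\infty\le Cd\sqrt s .
$$
Now $\Delta=(W_0-{\rm tr}W_0\cdot\mathbb I/d^2)/{\rm tr}W$. Removing the trace at most doubles either norm, because $|{\rm tr}W_0|/d^2\le\|W_0^{T_B}\|_\infty$ and ${\rm tr}W_0/d=R(W_0)_{00}$. With (7), this shows that $\rho$ is $(Cd/\sqrt s)$-flat. White noise multiplies $\Delta$, $\delta_A$ and $\delta_B$ by $v$, which gives (b). $\square$

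For fixed $v$ and $s\le d$, the bound in (a) is optimal up to a constant, since the Schmidt number never exceeds $d$. For $d\le s\le d^2$, it is the square of the leading term in (b), up to a constant. Under white noise the operator $W$ need not be known beforehand. For $s<d^2$, it is obtained from the reconstructed state by subtracting its smallest eigenvalue times $\mathbb I$.

## IV. Conclusions

We have obtained a Schmidt number criterion for GSIC data in arbitrary local dimensions, which requires one two-copy eigenvalue and tolerates arbitrary noise. On explicit and on typical states it gives a quadratic improvement over the GSIC trace norm criterion and the other tests of Proposition 1. No change of local measurements within the trace norm method (6) can close this gap. The extension to $n$ copies is necessary and sufficient.

We have not compared the criterion with the higher levels of the hierarchies [11–15]. It remains open whether any test of polynomial cost can certify more than order $d^2/s$ for typical states with $s\gg d$.
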